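\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}

\newcommand\Q{\mathbb{Q}}
\newcommand\C{\mathbb{C}}
\newcommand\frh{\mathfrak{h}}
\newcommand\mf{\mathcal{F}}
\newcommand\mk{\mathcal{K}}
\newcommand\mr{\mathcal{R}}
\newcommand\mo{\mathcal{O}}
\newcommand\Fl{\operatorname{Fl}}
\newcommand\Gr{\operatorname{Gr}}
\newcommand\GL{\operatorname{GL}}
\newcommand\SL{\operatorname{SL}}
\newcommand\Ind{\operatorname{Ind}}
\newcommand\Res{\operatorname{Res}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}

\begin{document}
\title[Extremal rays and Pieri's formula]{Extremal rays of the Hermitian eigencone and Pieri's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

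\begin{abstract}
Belkale showed that each extremal ray of the eigencone $\Gamma_n(s)$ either comes from a divisor of Schubert type in a product of flag varieties, or is induced from smaller eigencones, and he gave formulas for both kinds.

We give a short proof of these results. The induction theorem is deduced from Pieri's formula and a convexity argument with block diagonal matrices. The rigidity of the divisors is deduced from a divisibility property of invariants. Stacks, ramification divisors and Fulton's conjecture are not needed.
\end{abstract}
\maketitle

\section{Introduction}
How are the spectra of several Hermitian matrices constrained if the matrices add up to zero? This is the Hermitian eigenvalue problem, surveyed in \cite{Ful00}. Its solutions form a rational polyhedral cone, so nothing is lost by considering only rational points, as we do throughout.

\begin{defi}
Fix $s\geq 3$. Let $\frh_n$ be the space of vectors $(x^{(1)},\dots,x^{(n)})\in\Q^n$ with sum zero, and let $[n]=\{1,\dots,n\}$. For $x=(x_1,\dots,x_s)\in\frh_n^s$ put
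$$\alpha_{k,b}(x)=x_k^{(b)}-x_k^{(b+1)},\qquad k\in[s],\ b\in[n-1].$$
These are coordinates on $\frh_n^s$, and $x$ is \emph{dominant} if they are all non-negative. The \emph{eigencone} $\Gamma_n=\Gamma_n(s)$ consists of the dominant $x$ for which $x_1,\dots,x_s$ are the spectra of Hermitian matrices $M_1,\dots,M_s$ with $\sum M_i=0$.
\end{defi}

Inequalities for $\Gamma_n$ were found by Klyachko \cite{Kly98}. Belkale \cite{Bel01} shortened the list, and Knutson, Tao and Woodward \cite{KTW04} proved that the shorter list is irredundant. The extremal rays were determined by Belkale \cite{Bel17}. Our purpose is to give a simpler proof of his description, which we recall as Theorems \ref{basic}, \ref{product} and \ref{induction}.

\subsection{Line bundles and invariants}
Let $X=\Fl(n)^s$ be the variety of tuples $F=(F(1),\dots,F(s))$ of complete flags in $\C^n$. A matrix $g\in\GL(n)$ gives the flag whose $a$th member is spanned by the first $a$ columns. Each line bundle $L$ on $X$ is given by weights $\lambda_1,\dots,\lambda_s\in\mathbb{Z}^n$, in such a way that its sections are the regular functions $f$ on $\GL(n)^s$ with
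\begin{equation}\label{sections}
f(g_1b_1,\dots,g_sb_s)=f(g_1,\dots,g_s)\prod_{i,a}(b_i)_{aa}^{\lambda_i^{(a)}}
\end{equation}
for upper triangular $b_i\in\GL(n)$. The \emph{class} of $L$ is the point $x\in\frh_n^s$ obtained by subtracting from each $\lambda_i$ the mean of its entries. Sections fixed by the diagonal action of $\SL(n)$ will be called \emph{invariant}. For dominant weights they form the space $(V_{\lambda_1}^*\otimes\dots\otimes V_{\lambda_s}^*)^{\SL(n)}$. The following is classical (see \cite{Ful00}).

\begin{proposition}\label{classical}
The class of $L$ lies in $\Gamma_n$ if and only if some positive power of $L$ has a non-zero invariant section.
\end{proposition}

\subsection{Schubert calculus and the inequalities}
Let $0<r<n$. A subset $J=\{j_1<\dots<j_r\}$ of $[n]$ and a flag $E$ define the Schubert variety
$$\Omega_J(E)=\{V\in\Gr(r,n)\mid \dim V\cap E_{j_m}\geq m \text{ for all } m\in[r]\},$$
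with cohomology class $\sigma_J$ and codimension $|\sigma_J|=\sum_m(n-r+m-j_m)$. Its open cell $\Omega^0_J(E)$ consists of the $V$ with $J=\{a\mid V\cap E_a\neq V\cap E_{a-1}\}$.

Call $b\in[n-1]$ a \emph{rise} of $J$ if $b\notin J$ and $b+1\in J$, and a \emph{fall} of $J$ if $b\in J$ and $b+1\notin J$. Let $\tau_b$ be the transposition of $b$ and $b+1$. Passing from $J$ to $\tau_bJ$ raises the codimension by one at a rise, and lowers it by one at a fall. Pieri's formula \cite[\S9.4]{Ful97} for the hyperplane class $h$ reads
\begin{equation}\label{pieri}
h\,\sigma_J=\sum_{b\text{ a rise of }J}\sigma_{\tau_bJ}.
\end{equation}
For a tuple $\vec J=(J_1,\dots,J_s)$ of $r$-element subsets, $F\in X$ and $x\in\frh_n^s$, write
$$\Omega_{\vec J}(F)=\bigcap_{i=1}^s\Omega_{J_i}(F(i)),\qquad
\Omega^0_{\vec J}(F)=\bigcap_{i=1}^s\Omega^0_{J_i}(F(i)),\qquad
\ell_{\vec J}(x)=\sum_{i=1}^s\sum_{a\in J_i}x_i^{(a)}.$$

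\begin{theorem}[\cite{Kly98,Tot94,Bel01}]\label{inequalities}
A dominant $x$ lies in $\Gamma_n$ if and only if $\ell_{\vec I}(x)\leq 0$ for all $0<r<n$ and all $\vec I$ with
\begin{equation}\label{one}
\sigma_{I_1}\cdots\sigma_{I_s}=[\mathrm{pt}]\in H^{2r(n-r)}(\Gr(r,n)).
\end{equation}
\end{theorem}

From now on we fix $r$ and $\vec I$ satisfying \eqref{one}. We write $\ell=\ell_{\vec I}$, and let $\mf$ be the face of $\Gamma_n$ on which $\ell=0$. It is a facet by \cite{KTW04}. We do not use this fact, and recover it in Section \ref{complements}.

\subsection{The basic extremal rays}
Let $\mr$ be the set of pairs $(j,a)$ such that $a$ is a rise of $I_j$, and let $q=|\mr|$.

\begin{defi}\label{defD}
For $c=(j,a)\in\mr$, define $\vec A=\vec A(c)$ by $A_j=\tau_aI_j$ and $A_i=I_i$ for $i\neq j$. Put
$$D_c=\{F\in X\mid \Omega_{\vec A}(F)\neq\emptyset\},$$
with its reduced structure. (In \cite{Bel17} this locus is indexed by $(j_0,a_0)=(j,a+1)$.)
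\end{defi}

\begin{theorem}[{\cite[Theorem 1.9, Proposition 1.10]{Bel17}}]\label{basic}
Let $c\in\mr$ and $\vec A=\vec A(c)$.
\begin{enumerate}
\item $D_c$ is an irreducible $\SL(n)$-stable divisor. The class $\delta_c$ of $\mo(D_c)$ is given by
\begin{equation}\label{class}
\alpha_{k,b}(\delta_c)=
\begin{cases}
\displaystyle\int_{\Gr(r,n)}\sigma_{\tau_bA_k}\prod_{i\neq k}\sigma_{A_i}&\text{if $b$ is a fall of $A_k$,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}
\item $\delta_c$ lies in $\mf$ and spans an extremal ray of $\Gamma_n$.
\item $\dim H^0(X,\mo(ND_c))^{\SL(n)}=1$ for every integer $N\geq1$.
\end{enumerate}
\end{theorem}

\subsection{The remaining extremal rays}
Let $\mf_2$ be the face of $\mf$ on which $\alpha_c=0$ for all $c\in\mr$.

\begin{theorem}[{\cite[Theorem 1.15]{Bel17}}]\label{product}
The map $((m_c),z)\mapsto\sum_c m_c\delta_c+z$ is an isomorphism of cones $\Q_{\geq0}^{\,q}\times\mf_2\to\mf$.
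\end{theorem}

\subsection{The induction formula}
Define $\iota:\frh_r^s\times\frh_{n-r}^s\to\frh_n^s$ as follows. The $i$th component of $\iota(x',x'')$ has the entries of $x_i'$, in order, in the positions $I_i$, and those of $x''_i$, in order, in the other positions. In the opposite direction, $\Res:\frh_n^s\to\frh_r^s\times\frh_{n-r}^s$ splits each $x_i$ into the two subvectors indexed by $I_i$ and by its complement, and subtracts from each subvector its mean. Finally, put
\begin{equation}\label{projection}
p(y)=y-\sum_{c\in\mr}\alpha_c(y)\,\delta_c\quad(y\in\frh_n^s),\qquad\qquad \Ind=p\circ\iota.
\end{equation}

\begin{theorem}[{\cite[Theorem 1.16]{Bel17}}]\label{induction}
The linear map $\Ind$ sends $\Gamma_r\times\Gamma_{n-r}$ onto $\mf_2$. The restriction of $\Res$ to $\mf_2$ is a section of this surjection.
\end{theorem}

\begin{corollary}\label{allrays}
Let $n\geq2$. For each extremal ray of $\Gamma_n$ there are $r$ and $\vec I$ satisfying \eqref{one} such that the ray is either spanned by some $\delta_c$, or is the image under $\Ind$ of an extremal ray of $\Gamma_r\times\{0\}$ or of $\{0\}\times\Gamma_{n-r}$.
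\end{corollary}

\subsection{Methods}
The longest part of \cite{Bel17}, Sections 5--8, is the proof of Theorem \ref{induction}. Line bundles and their sections are carried from a stack attached to a Levi subgroup to a product of partial flag varieties, through the complement of a ramification divisor. The formula then comes from computing orders of vanishing. The proof there of Theorem \ref{basic}(3) uses the class of the ramification divisor and Fulton's conjecture \cite{KTW04}. The extensions to other groups in \cite{BK18,Kie19} also rest on ramification divisors and on forms of Fulton's conjecture.

We treat only $\SL(n)$, and change the argument in three places.
\begin{enumerate}
\item Induction needs no geometric construction. The spectra of block diagonal solutions form a convex cone $\mk$ whose dominant part is $\mf$. By Pieri's formula, any point of $\mk$ becomes dominant after adding a large multiple of $\sum_c\delta_c$, a vector which $p$ kills. Theorem \ref{induction} follows in a few lines.
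\item Rigidity and extremality come from the same divisibility statement as Theorem \ref{product}, so Fulton's conjecture drops out.
\item A single count of points over a line shows that $D_c$ is a divisor and gives its class.
\end{enumerate}
The arguments retained from earlier work are credited, and proved, where they occur. Apart from the facts recalled in Sections 1.1 and 1.2 and the polyhedrality of eigencones, we use only Kleiman transversality and Zariski's main theorem.

\section{The basic divisors and their classes}

\subsection{Universal intersections}\label{universal}
For any $\vec J$, let
$$Y_{\vec J}=\{(V,F)\in\Gr(r,n)\times X\mid V\in\Omega_{\vec J}(F)\},$$
with its reduced structure. This is a fibre bundle over $\Gr(r,n)$ whose fibre is a product of Schubert varieties in $\Fl(n)$, of codimensions $|\sigma_{J_i}|$. Hence it is an irreducible projective variety of dimension $\dim X+r(n-r)-\sum|\sigma_{J_i}|$.

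Kleiman's theorem \cite{Kle74} states that if a connected algebraic group acts transitively on a complex variety, then a general translate of one smooth locally closed subvariety is transverse to any given other one. It has the following standard consequence for general $F\in X$. If $\sum|\sigma_{J_i}|>r(n-r)$, then $\Omega_{\vec J}(F)$ is empty. If $\sum|\sigma_{J_i}|=r(n-r)$, then $\Omega_{\vec J}(F)=\Omega^0_{\vec J}(F)$ is a transverse intersection with $\int\prod\sigma_{J_i}$ points. In particular, by \eqref{one}, the projection $Y_{\vec I}\to X$ is birational and surjective.

\subsection{Proof of Theorem \ref{basic}(1)}
Let $c=(j,a)$, and let $\pi:Y_{\vec A}\to X$ be the projection. Since $Y_{\vec A}$ is irreducible of dimension $\dim X-1$, its image $D_c$ is a proper irreducible closed subset of $X$. It is clearly $\SL(n)$-stable.

Fix $(k,b)$, and denote the right side of \eqref{class} by $N_{k,b}$. Take a general $F\in X$ and write $E=F(k)$. Let $C\cong\mathbb{P}^1$ be the curve in $X$ obtained from $F$ by replacing $E_b$ with a variable $b$-dimensional space $W$ between $E_{b-1}$ and $E_{b+1}$. A line bundle of class $x$ has degree $\alpha_{k,b}(x)$ on $C$. (These curves are also used in \cite[Proposition 3.3]{Bel17}.) We claim that
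\begin{equation}\label{count}
\#\pi^{-1}(C)=N_{k,b}.
\end{equation}

If $b$ is not a fall of a set $J$, then $\Omega_J(E)$ does not change when $E_b$ moves. Indeed, either no condition involves $E_b$, or that condition follows from the one on $E_{b+1}$. So if $b$ is not a fall of $A_k$, every fibre of $\pi$ over $C$ equals $\Omega_{\vec A}(F)=\emptyset$.

Suppose $b$ is a fall of $A_k$, and is its $m$th smallest element. Let $\vec B$ be $\vec A$ with $A_k$ replaced by $\tau_bA_k$. Then
$$\pi^{-1}(C)=\{(V,W)\mid V\in\Omega_{\vec B}(F),\ \dim V\cap W\geq m\}.$$
There are $N_{k,b}$ choices of $V$. Each lies in $\Omega^0_{\vec B}(F)$, so that $\dim V\cap E_{b-1}=m-1$ and $\dim V\cap E_{b+1}=m$. Thus each admits exactly one $W$, namely $E_{b-1}+(V\cap E_{b+1})$. This proves \eqref{count}.

Now $N_{j,a}=1$ by \eqref{one}. The curve $C$ is a general translate of a fixed curve under the transitive action of $\SL(n)^s$, so it misses any given closed subset of codimension at least two. Hence $D_c$ is a divisor, and $Y_{\vec A}\to D_c$ is generically finite, say of degree $e$. By Kleiman's theorem $C$ meets $D_c$ transversally, at points having exactly $e$ preimages. Therefore $e\,\alpha_{k,b}(\delta_c)=N_{k,b}$ for all $(k,b)$. Taking $(k,b)=(j,a)$ gives $e=1$. \qed

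\medskip
As in \cite[Lemma 4.2]{Bel17}, formula \eqref{class} implies that for $c,c'\in\mr$,
\begin{equation}\label{dual}
\alpha_c(\delta_c)=1,\qquad \alpha_{c'}(\delta_c)=0\ \text{ if } c'\neq c.
\end{equation}
For the second equality, note that if $c'=(k,b)\neq c$ then $b\notin A_k$, so $b$ is not a fall of $A_k$. Thus $p$ is the projection along the span of the $\delta_c$ onto the common kernel of the $\alpha_c$.

Let $f_c$ be a section of $\mo(D_c)$ with divisor $D_c$. It is invariant, because $\SL(n)$ preserves the line $\C f_c$ and has no non-trivial characters. Hence $\delta_c\in\Gamma_n$.

\section{The product structure of $\mf$}

\subsection{A numerical criterion}
Let $V\in\Omega^0_J(E)$. We can choose a basis $e_1,\dots,e_n$ of $\C^n$ with $e_a\in E_a$ for all $a$ and $e_a\in V$ for $a\in J$. Call such a basis \emph{adapted}. Given a complement $Q$ of $V$, say that $E$ is \emph{split} if some adapted basis has $e_a\in Q$ for all $a\notin J$. The next lemma is the easy half of the Hilbert--Mumford criterion.

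\begin{lemma}\label{mumford}
Let $f$ be an invariant section of a line bundle of class $x$. Suppose that $f(F)\neq0$ and $V\in\Omega_{\vec J}(F)$. Then $\ell_{\vec J}(x)\leq0$. Equality holds if $V\in\Omega^0_{\vec J}(F)$ and the $F(i)$ are all split for the same complement $Q$ of $V$.
\end{lemma}

\begin{proof}
The point $V$ lies in some $\Omega^0_{\vec J'}(F)$ with $J_i'\leq J_i$ term by term. Since $x\in\Gamma_n$ is dominant, $\ell_{\vec J}(x)\leq\ell_{\vec J'}(x)$. So we may assume $V\in\Omega^0_{\vec J}(F)$.

Fix a complement $Q$, and let the columns of $g_i$ be an adapted basis for $F(i)$. Let $\phi_t\in\SL(n)$ act by $t^{n-r}$ on $V$ and by $t^{-r}$ on $Q$. Let $d_i(t)$ be diagonal, with entries $t^{n-r}$ in the positions $J_i$ and $t^{-r}$ elsewhere. Put $g_i(t)=\phi_t\,g_i\,d_i(t)^{-1}$. Invariance and \eqref{sections} give
$$f(g_1(t),\dots,g_s(t))=t^{-n\ell_{\vec J}(x)}f(g_1,\dots,g_s).$$
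In passing from $g_i$ to $g_i(t)$, the columns indexed by $J_i$ do not change, and any other column $v+w$, with $v\in V$ and $w\in Q$, becomes $t^nv+w$. At $t=0$ these columns still form a basis. So the left side is regular at $t=0$, and $\ell_{\vec J}(x)\leq 0$. In the split case we can take every $v$ to be zero. Then the left side is constant, and $\ell_{\vec J}(x)=0$.
\end{proof}

\subsection{The basic divisors lie on $\mf$}
The method of the next proof is that of \cite[Section 4]{Res10} and \cite[Section 2.5]{Bel17}.

\begin{lemma}\label{onface}
$\delta_c\in\mf$ for every $c\in\mr$.
\end{lemma}

\begin{proof}
Take a general $F$, so that the cells $\Omega^0_{I_i}(F(i))$ meet transversally in one point $V$. Fix a complement $Q$ of $V$. For each $i$ choose an adapted basis $(e_a)$ for $F(i)$. Let $u_i$ be the linear map which fixes $e_a$ for $a\in I_i$, and sends every other $e_a$ to its component in $Q$. Then $u_i$ induces the identity on $V$ and on $\C^n/V$. So it is invertible, fixes the point $V\in\Gr(r,n)$, and acts trivially on the tangent space $\operatorname{Hom}(V,\C^n/V)$.

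The flags $F'(i)=u_iF(i)$ are split, and the cells $\Omega^0_{I_i}(F'(i))$ pass through $V$ with the same tangent spaces as before. Hence $V$ is an isolated point of $\Omega_{\vec I}(F')$. By Zariski's main theorem \cite[III, Corollary 11.4]{Har77}, a birational morphism from an irreducible projective variety onto a normal one has connected fibres. Applied to $Y_{\vec I}\to X$, this gives $\Omega_{\vec I}(F')=\{V\}$.

The set $\Omega_{\vec A(c)}(F')$ is contained in $\Omega_{\vec I}(F')\setminus\Omega^0_{\vec I}(F')$, and is therefore empty. So $f_c(F')\neq0$, and Lemma \ref{mumford} gives $\ell(\delta_c)=0$.
\end{proof}

\subsection{Divisibility of invariants}
The following is an iterated form of \cite[Proposition 4.3]{Bel17}.

\begin{lemma}\label{divide}
Let $f$ be a non-zero invariant section of a line bundle $L$ of class $x\in\mf$. Then
$$f=f'\prod_{c\in\mr}f_c^{\alpha_c(x)},$$
where $f'$ is an invariant section of the line bundle $L(-\sum_c\alpha_c(x)D_c)$, whose class is $p(x)$.
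\end{lemma}

\begin{proof}
The $\alpha_c(x)$ are non-negative integers, and we use induction on their sum. If it is zero there is nothing to prove. Suppose $\alpha_c(x)>0$. Then
$$\ell_{\vec A(c)}(x)=\ell(x)+\alpha_c(x)>0,$$
so $f$ vanishes on $D_c$ by Lemma \ref{mumford}. Thus $f/f_c$ is a non-zero invariant section of $L(-D_c)$. The class $x-\delta_c$ of this bundle lies in $\mf$, by Proposition \ref{classical} and Lemma \ref{onface}. By \eqref{dual}, $\alpha_c$ has dropped by one and the other $\alpha_{c'}$ are unchanged.
\end{proof}

\subsection{Proofs of Theorem \ref{product} and of Theorem \ref{basic}(2), (3)}
Let $x\in\mf$. A positive multiple of $x$ is the class of a line bundle with a non-zero invariant section. Lemma \ref{divide} and Proposition \ref{classical} show that $p(x)\in\Gamma_n$. Both $\ell$ and the $\alpha_c$ vanish at $p(x)$, so
\begin{equation}\label{pF}
p(\mf)\subseteq\mf_2.
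\end{equation}
The map in Theorem \ref{product} takes values in $\mf$ by Lemma \ref{onface}. By \eqref{dual} and \eqref{pF} it has the inverse $x\mapsto((\alpha_c(x))_c,\,p(x))$. This proves Theorem \ref{product}.

In particular each $\delta_c$ spans an extremal ray of the face $\mf$, and hence of $\Gamma_n$. This is Theorem \ref{basic}(2). For (3), apply Lemma \ref{divide} to $L=\mo(ND_c)$. By \eqref{dual}, every invariant section is $f_c^N$ times a section of $\mo_X$, that is, times a constant. \qed

\section{The induction operation}

\subsection{Block diagonal matrices}
Let $\zeta_i\in\frh_n$ have entries $1/r$ in the positions $I_i$ and $-1/(n-r)$ elsewhere. Every $y\in\frh_n^s$ decomposes as
\begin{equation}\label{decompose}
y=\iota(\Res y)+(t_1\zeta_1,\dots,t_s\zeta_s),\qquad t_i=\sum_{a\in I_i}y_i^{(a)},\qquad \sum_i t_i=\ell(y).
\end{equation}

\begin{defi}
Let $Z=\{(t_1\zeta_1,\dots,t_s\zeta_s)\mid t_i\in\Q,\ \sum t_i=0\}$, and let $\mk$ be the convex cone
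$$\mk=\iota(\Gamma_r\times\Gamma_{n-r})+Z=\{y\in\frh_n^s\mid \ell(y)=0,\ \Res y\in\Gamma_r\times\Gamma_{n-r}\}.$$
\end{defi}

The next lemma is the well-known description of equality in an eigenvalue inequality (see \cite{Ful00,Res11}).

\begin{lemma}\label{blocks}
$\mf$ is the set of dominant points of $\mk$.
\end{lemma}

\begin{proof}
Let $y\in\mk$ be dominant. Choose Hermitian matrices $M_i'$ and $M_i''$, of sizes $r$ and $n-r$, with spectra $\Res y$ and $\sum M_i'=0$, $\sum M''_i=0$. With $t_i$ as in \eqref{decompose}, the matrices
$$\Bigl(M_i'+\frac{t_i}{r}\Bigr)\oplus\Bigl(M_i''-\frac{t_i}{n-r}\Bigr)$$
have spectra $y_i$ and sum zero. So $y\in\mf$.

Conversely, let $x\in\mf$ be realized by matrices $M_i$ with sum zero. Let $F(i)$ be the flag of an orthonormal eigenbasis of $M_i$, taken in order of decreasing eigenvalues. By Section \ref{universal} there is a $V\in\Omega_{\vec I}(F)$. For each $i$, the Schubert conditions let us choose successively the members of an orthonormal basis $(v_{i,a})_{a\in I_i}$ of $V$, with $v_{i,a}\in F(i)_a$. Then $\langle M_iv_{i,a},v_{i,a}\rangle\geq x_i^{(a)}$, with equality only if $M_iv_{i,a}=x_i^{(a)}v_{i,a}$. If $P_V$ is the orthogonal projection onto $V$, then
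$$0=\operatorname{tr}\Bigl(P_V\sum_iM_i\Bigr)=\sum_i\sum_{a\in I_i}\langle M_iv_{i,a},v_{i,a}\rangle\geq\ell(x)=0.$$
So equality holds in every term. Each $M_i$ therefore preserves $V$, with eigenvalues $(x_i^{(a)})_{a\in I_i}$, and preserves $V^\perp$, with the remaining eigenvalues. The traceless parts of these restrictions show that $\Res x\in\Gamma_r\times\Gamma_{n-r}$.
\end{proof}

\subsection{A consequence of Pieri's formula}
Put $\rho=\sum_{c\in\mr}\delta_c$. Then $\rho\in\mf\subseteq\mk$ and $p(\rho)=0$. The following statement replaces the geometric construction of induction.

\begin{proposition}\label{push}
If $y\in\mk$, then $y+N\rho\in\mf$ for all sufficiently large $N$.
\end{proposition}

\begin{proof}
Since $\mk$ is a convex cone, $y+N\rho\in\mk$ for $N\geq0$. By Lemma \ref{blocks} it remains to check dominance. If $b$ and $b+1$ are both in $I_k$, or both outside it, then $\alpha_{k,b}\geq0$ on all of $\mk$. So it is enough to prove that $\alpha_{k,b}(\rho)>0$ when $b$ is a rise or a fall of $I_k$. For a rise this follows from \eqref{dual}.

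Let $b$ be a fall of $I_k$, and choose any $j\neq k$. All the $\delta_c$ are dominant. Hence, by \eqref{class} and Pieri's formula for $h\sigma_{I_j}$,
\begin{align*}
\alpha_{k,b}(\rho)\ \geq\sum_{a\text{ a rise of }I_j}\alpha_{k,b}(\delta_{(j,a)})
&=\sum_{a\text{ a rise of }I_j}\int\sigma_{\tau_aI_j}\,\sigma_{\tau_bI_k}\prod_{i\neq j,k}\sigma_{I_i}\\
&=\int h\,\sigma_{\tau_bI_k}\prod_{i\neq k}\sigma_{I_i}.
\end{align*}
Now apply Pieri's formula to $h\sigma_{\tau_bI_k}$. Since $b$ is a rise of $\tau_bI_k$, one term is $\sigma_{I_k}$, and it contributes $1$ by \eqref{one}. The other terms contribute intersection numbers of Schubert classes, which are non-negative. So $\alpha_{k,b}(\rho)\geq1$.
\end{proof}

\subsection{Proof of Theorem \ref{induction}}
For $y\in\mk$ and large $N$, Proposition \ref{push} and \eqref{pF} give
$$p(y)=p(y+N\rho)\in\mf_2.$$
Taking $y\in\iota(\Gamma_r\times\Gamma_{n-r})$ shows that $\Ind$ maps $\Gamma_r\times\Gamma_{n-r}$ into $\mf_2$. Taking $y\in Z$ shows that the linear subspace $p(Z)$ consists of dominant points, and so $p(Z)=0$.

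Let $z\in\mf_2$. By Lemma \ref{blocks} we have $\Res z\in\Gamma_r\times\Gamma_{n-r}$, and by \eqref{decompose} we have $z-\iota(\Res z)\in Z$. Hence $\Ind(\Res z)=p(z)=z$. \qed

\subsection{Proof of Corollary \ref{allrays}}
Let $x$ span an extremal ray of $\Gamma_n$. We first show that $x$ lies on one of the faces $\mf$ (compare \cite[Lemma 4.1]{Bel17}). Since the matrices add up to zero, at least two of the $x_i$ are non-zero, say $x_1$ and $x_2$. If all the inequalities $\ell_{\vec I}\leq 0$ of Theorem \ref{inequalities} were strict at $x$, both points $((1\pm\epsilon)x_1,x_2,\dots,x_s)$ would lie in $\Gamma_n$ for small $\epsilon>0$. They are not proportional to their midpoint $x$, which contradicts extremality.

By Theorem \ref{product}, $x$ is now a multiple of some $\delta_c$, or spans an extremal ray of $\mf_2$. By Theorem \ref{induction}, the images of the extremal rays of $\Gamma_r\times\{0\}$ and $\{0\}\times\Gamma_{n-r}$ generate $\mf_2$. Every extremal ray of $\mf_2$ is therefore one of these images. \qed

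\subsection{Comparison with the work of Ressayre and Kiers}
Ressayre \cite[Section 4]{Res10} constructs points on a face by extending an invariant of a Levi subgroup to a rational section, and clearing its poles with multiples of boundary divisors. This was the starting point of Belkale's induction. Proposition \ref{push} also adds a large multiple of such divisors, but only to make a vector dominant, and no section is extended.

Kiers \cite[Section 3]{Kie22} rewrote Belkale's formula as a shuffle followed by a projection, as in \eqref{projection}. He also used the splitting of spectra as a section, and described the kernel of induction. For the fact that the image lies in $\mf_2$ he relies on \cite{Bel17}. That is the step supplied here by Proposition \ref{push}.

\section{Complements}\label{complements}
Three further facts from \cite{Bel17} can be read off from the proof.
\begin{enumerate}
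\item \emph{$\mf$ is a facet, and is not contained in a chamber wall $\alpha_{k,b}=0$} \cite{KTW04}. It is classical that $\Gamma_m$ spans $\frh_m^s$ for $s\geq 3$ (see \cite{Ful00}). By \eqref{decompose}, $\mk$ then spans the hyperplane $\ell=0$. By Proposition \ref{push}, so does $\mf$. This hyperplane is not a chamber wall, since $\ell$ involves all $s$ components.
\item \emph{The kernel of $\Ind$ on $\frh_r^s\times\frh_{n-r}^s$ has dimension $q-s+1$.} The hyperplane $\ell=0$ is the direct sum of the image of $\iota$ and $Z$. The $q$-dimensional space $\ker p$ lies in this hyperplane and contains $Z$, which has dimension $s-1$.
\item \emph{Every extremal ray of $\Gamma_n$ lies on a chamber wall.} The only $r$-element set with no rise is $[r]$, which gives the class of a point. Hence $q\geq s-1\geq2$. By \eqref{dual} and Theorem \ref{product}, some $\alpha_c$ vanishes on any given extremal ray of $\mf$.
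\end{enumerate}

\section{An example}
Take $s=3$, $n=4$, $r=2$, $I_1=\{2,3\}$ and $I_2=I_3=\{2,4\}$, the data of \cite[Example 1.12]{Bel17}. Write $\omega_b\in\frh_4$ for the fundamental weights. There are five rises, and \eqref{class} gives
\begin{gather*}
\delta_{(1,1)}=(\omega_1+\omega_3,\omega_2,\omega_2),\qquad
\delta_{(2,1)}=(\omega_3,\omega_1,0),\qquad \delta_{(3,1)}=(\omega_3,0,\omega_1),\\
\delta_{(2,3)}=(\omega_3,\omega_3,\omega_2),\qquad \delta_{(3,3)}=(\omega_3,\omega_2,\omega_3).
\end{gather*}
The falls are $(k,b)=(1,3)$, $(2,2)$ and $(3,2)$. There $\alpha_{k,b}(\rho)$ takes the positive values $5$, $2$ and $2$.

Let $\eta=(\frac12,-\frac12)$. The extremal rays of $\Gamma_2$ are spanned by $(\eta,\eta,0)$, $(\eta,0,\eta)$ and $(0,\eta,\eta)$. From the first factor of $\Gamma_2\times\Gamma_2$ they induce to $(\omega_2,\omega_2,0)$, $(\omega_2,0,\omega_2)$ and $0$. From the second they induce to $0$, $0$ and $(0,\omega_2,\omega_2)$. So $\mf$ is a simplicial cone of dimension eight, with five basic rays and three induced ones.

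\end{document}
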